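\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\urho}{\underline{\rho}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Exact Size of the Cross-Gramian of Multivariate $\alpha$-Molecules}
\author{Claude}
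\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The framework of $\alpha$-molecules treats wavelets, ridgelets, curvelets and shearlets as instances of one construction. Its central theorem, proved in dimension $d$ by Flinth and Sch\"afer, bounds the cross-Gramian of two systems of high order by a negative power of an index distance. We replace this bound by a two-sided estimate. It gives the largest possible scalar product of two molecules up to a constant factor, in every dimension, for all scales, orientations and positions, and for arbitrary, possibly different, orders and anisotropies. The optimal exponent of the index distance follows. We also characterize, for every $0<p\le\infty$ and including all endpoints, the orders for which the cross-Gramian over separated parametrizations is always bounded on $\ell^p$.

As an application, the order which guarantees almost optimal approximation of video data drops from $(7,8,5,8)$ to $(3,3,2,1)$.
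\end{abstract}

\section{Introduction}

Wavelets represent point singularities efficiently, but they are less suited to edges and surfaces of discontinuity. Ridgelets, curvelets and shearlets address this by scaling one direction by $s$ and the others by $s^\alpha$. Their constructions differ in many details, yet well-localized systems with the same $\alpha$ have very similar approximation properties. The reason is that any two of them are almost orthogonal. This paper determines how close to orthogonal they must be.

\subsection{Molecules and Almost Orthogonality}

Molecules come from the theory of function spaces, see~\cite{FJ}. Cand\`es and Demanet~\cite{CDe} introduced them for curvelets, and Guo and Labate~\cite{GL08} for shearlets. Grohs and Kutyniok~\cite{GK} united both notions as \emph{parabolic molecules}, and Grohs, Keiper, Kutyniok and Sch\"afer~\cite{GKKS} treated all $\alpha\in[0,1]$ in the plane.

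Flinth and Sch\"afer~\cite{FS} carried the theory to $\R^d$; see also the thesis~\cite{Sch}. A system of $\alpha$-molecules has an order $(L,M,N_1,N_2)$, where $L$ measures spatial decay, $M$ counts almost vanishing moments, and $N_1,N_2$ measure smoothness. Put $\kappa=\frac{1+\alpha(d-1)}{2}$. Their main result \cite[Theorem~2.5]{FS} states that if the scales are bounded below, $N\in\N$, $N_1>\frac d2$ and
\begin{equation}\label{eq:FS}
L\ge 2N,\qquad M>3N-d+\kappa,\qquad N_1\ge N+\kappa,\qquad N_2\ge 2N+d-2,
\end{equation}
then two systems of this order satisfy
\begin{equation}\label{eq:AO}
|\ang{m_\lambda,m'_\mu}|\lesssim \omega_\alpha(\lambda,\mu)^{-N},
\end{equation}
where $\omega_\alpha$ is the index distance recalled in \eqref{eq:omega}. They deduce that the cross-Gramian is bounded on $\ell^p$, which transfers approximation rates from one system to the other.

\subsection{Related Results}

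Localization of dual frames was studied by Grohs and Vigogna~\cite{GV}, and near orthogonality of wave packet frames by Bytchenkoff~\cite{By}. For planar $\alpha$-shearlets with fixed generators, Voigtlaender and Pein~\cite{VP} obtained conditions for the equivalence of analysis and synthesis sparsity. The conditions imposed on the generators in these papers, and in \cite{GK,GKKS,FS}, are sufficient ones. In the isotropic setting, sharpness of the conditions for almost diagonal \emph{matrices} is shown in~\cite{BHYY}.

\subsection{Our Contributions}

Our main result, Theorem~\ref{thm:main}, computes the worst-case value of every entry of the cross-Gramian, up to constants, as the integral of an explicit nonnegative function. It requires no relation between the orders, no lower bound on the scales, and no common value of $\alpha$.

Evaluating this integral tells us when \eqref{eq:AO} holds. Theorem~\ref{thm:index} gives necessary and sufficient conditions for $N>\frac d2$, and Proposition~\ref{prop:allN} gives the optimal exponent for every order. We do not evaluate the boundary cases for $N\le \frac d2$, nor the case $\alpha=0$, $M=N-\frac12$, which does not occur for integer parameters.

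Finally, Theorem~\ref{thm:lp} settles the question for which almost orthogonality was designed. For all $d$, $\alpha$ and $p$, it lists exactly the orders which guarantee an $\ell^p$-bounded cross-Gramian. They are much lower than those obtained through \eqref{eq:AO}.

Several tools are borrowed. Anisotropic integration by parts is used in \cite{CDe,GK,FS}. The gluing of Taylor polynomials in Lemma~\ref{lem:decomp} follows the proof of Whitney's extension theorem \cite[Chapter~VI]{St}. Factoring through a band-limited frame goes back to \cite{FJ}, and random signs are a standard source of necessary conditions, see for instance \cite{V}.

\subsection{Outline}

Section~\ref{sec:mol} states the main theorem and its consequence for the index distance. Section~\ref{sec:sparse} concerns sparsity equivalence, and Section~\ref{sec:video} video data. The longer proofs are collected in Sections~\ref{sec:pfmain}--\ref{sec:pflp}.

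\subsection{Notation}

Throughout, $d\ge2$ and
\[
n=d-1,\qquad \kappa=\tfrac{1+\alpha n}{2},\qquad P=N_1+N_2 .
\]
We write $\zeta=(\zeta',\zeta_d)\in\R^n\times\R$ and $\ang{\zeta}=(1+|\zeta|^2)^{1/2}$. The closed unit ball is $\B$, the unit vectors are $e_1,\dots,e_d$, and $|E|$ is the Lebesgue measure of $E$. The Fourier transform is $\hat f(\xi)=\int f(x)\exp(-2\pi\ii\ang{x,\xi})\,dx$. The constants in $\lesssim$ and $\asymp$ never depend on scales, orientations or positions. A dyadic number is a power $2^k$ with $k\in\Z$.

\section{$\alpha$-Molecules in $d$ Dimensions}\label{sec:mol}

The parameter space is $\mathbb P_d=(0,\infty)\times\mathbb S^{d-1}\times\R^d$. For $\lambda=(s_\lambda,e_\lambda,x_\lambda)\in\mathbb P_d$, choose a rotation $R_\lambda$ with $R_\lambda e_\lambda=e_d$ and put
\[
B_\lambda=\operatorname{diag}(s_\lambda^\alpha,\dots,s_\lambda^\alpha,s_\lambda)R_\lambda,\qquad T_\lambda=B_\lambda^{-1}\B .
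\]
The choice of $R_\lambda$ affects only constants. The normalized frequency $\zeta=B_\lambda^{-T}\xi$ satisfies $\zeta_d=s_\lambda^{-1}\ang{\xi,e_\lambda}$ and $|\zeta'|=s_\lambda^{-\alpha}\dist(\xi,\R e_\lambda)$.

\begin{defi}[{\cite[Definition~2.2]{FS}}]
Let $\alpha\in[0,1]$, $L\in\N$ and $M,N_1,N_2\ge0$. For $s>0$ put $\epsilon=s^{\alpha-1}$ and
\[
\sigma(\zeta)=\min\{1,s^{-1}+|\zeta_d|+\epsilon|\zeta'|\},\qquad D(\zeta)=\ang{\zeta}^{-N_1}\ang{\zeta'}^{-N_2},\qquad w_s=\sigma^MD .
\]
For $\lambda\in\mathbb P_d$, the class $\cM(\lambda)$ consists of the functions $m=s_\lambda^\kappa g(B_\lambda(\cdot-x_\lambda))$ whose generator $g\in L^2(\R^d)$ satisfies $\hat g\in C^L$ and $|\partial^\gamma\hat g|\le w_{s_\lambda}$ for all $|\gamma|\le L$.

A \emph{parametrization} is a map from a countable set $\Lambda$ to $\mathbb P_d$; we identify indices with their images. A family $(m_\lambda)_{\lambda\in\Lambda}$ is a \emph{system of $\alpha$-molecules of order $(L,M,N_1,N_2)$} if $m_\lambda\in C\cM(\lambda)$ for some $C$ independent of $\lambda$.
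\end{defi}

Unlike \cite{FS}, we allow real $M,N_1,N_2$. We omit $L=0$, which gives no spatial decay. On the Fourier side,
\[
\hat m(\xi)=s_\lambda^{-\kappa}\exp(-2\pi\ii\ang{x_\lambda,\xi})\,\hat g(B_\lambda^{-T}\xi).
\]

\subsection{The Size of the Scalar Products}

The moment factor $\sigma$ is comparable to the sum of three functions $\sigma_i$, and we attach a radius $r_i\in[0,\infty]$ to each:
\[
\begin{array}{lll}
\sigma_0=\min\{1,s^{-1}\},\quad&\sigma_1=\min\{1,\epsilon|\zeta|\},\quad&\sigma_2=\min\{1,|\zeta_d|\},\\[2pt]
r_0=0,& r_1=|\zeta|^{-1},& r_2=|\zeta_d|^{-1}.
\end{array}
\]
For $r\ge1$ and $y\in\R^d$ define
\begin{equation}\label{eq:v}
v_s(\zeta,r)=D(\zeta)\sum_{i=0}^2\frac{\sigma_i^M}{(r+r_i)^L},\qquad
V_\lambda(\xi,y)=s_\lambda^{-\kappa}\,v_{s_\lambda}\big(B_\lambda^{-T}\xi,\,1+|B_\lambda y|\big).
\end{equation}
One may think of $V_\lambda(\xi,y)$ as the largest amplitude that a molecule can place at the frequency $\xi$ and the position $x_\lambda\pm y$.

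\begin{theo}\label{thm:main}
Let $\cM$ and $\cM'$ be two classes of $d$-dimensional molecules with arbitrary anisotropies $\alpha,\alpha'\in[0,1]$ and arbitrary orders. Let $V,V'$ be the associated functions \eqref{eq:v}. Then, for all $\lambda,\mu\in\mathbb P_d$,
\[
K(\lambda,\mu):=\sup_{m\in\cM(\lambda),\ m'\in\cM'(\mu)}|\ang{m,m'}|
\ \asymp\ \sup_{y+z=x_\lambda-x_\mu}\ \int_{\R^d}V_\lambda(\xi,y)\,V'_\mu(\xi,z)\,d\xi .
\]
The constants depend only on $d$ and the parameters of the two classes, and one side is infinite if and only if the other is. The supremum on the right may be restricted to the $d+1$ splittings \eqref{eq:split}.
\end{theo}

The proof is given in Section~\ref{sec:pfmain}. The formula shows two effects which \eqref{eq:AO} does not see. The spatial decay rates of the two molecules multiply, each acting on its own share of the displacement. Moreover, because of the radii $r_i$, the spatial decay yields additional vanishing moments in two of the three terms.

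\subsection{Decay in the Index Distance}

From now on both systems have the same $\alpha$ and the same order. Let $\theta=\theta(e_\lambda,e_\mu)\in[0,\frac\pi2]$ be the angle between the lines $\R e_\lambda$ and $\R e_\mu$, and put $s_0=\min\{s_\lambda,s_\mu\}$ and $x=x_\lambda-x_\mu$. The index distance of \cite{FS} is
\begin{equation}\label{eq:omega}
\omega_\alpha(\lambda,\mu)=\max\Big\{\frac{s_\lambda}{s_\mu},\frac{s_\mu}{s_\lambda}\Big\}\Big(1+s_0^{2\alpha}|x|^2+s_0^{2(1-\alpha)}\theta^2+s_0|\ang{e_\lambda,x}|\Big).
\end{equation}
It is symmetric up to constants, since $s_0\theta|x|\le s_0^{2\alpha}|x|^2+s_0^{2(1-\alpha)}\theta^2$.

\begin{theo}\label{thm:index}
Let $N>\frac d2$ be real. If $\alpha=0$, assume $M\ne N-\frac12$. Then \eqref{eq:AO} holds for all pairs of systems of $\alpha$-molecules of order $(L,M,N_1,N_2)$ with scales bounded below if and only if the following conditions are satisfied:
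\begin{itemize}
\item[(i)] $L\ge2N$;
\item[(ii)] $N_1\ge N+1-\kappa+\alpha\max\{n-N_2,0\}$, with strict inequality if $\alpha>0$ and $N_2=n$;
\item[(iii)] for $\alpha<1$: $M\ge(1+2\alpha)N-\kappa$ and $N_1+N_2\ge2N$; \quad for $\alpha=1$: $M\ge N-\frac d2$.
\end{itemize}
\end{theo}

For $N>\frac d2$ these conditions are implied by \eqref{eq:FS}, and they are considerably weaker. The leading term of $M$ drops from $3N$ to $(1+2\alpha)N$ if $\alpha<1$, that of the total smoothness $N_1+N_2$ drops from $3N$ to $2N$, and $N_2=0$ is allowed.

\begin{rem}
For small $N$ the conditions \eqref{eq:FS}, as printed in the arXiv version of \cite{FS}, are not sufficient. For $d=5$, $\alpha=\frac12$ and $N=1$ they allow $M=0$, whereas Proposition~\ref{prop:allN} requires $M\ge N-\frac12$. The last step of the proof in \cite{FS} uses the stronger inequality $M>3N-2+\kappa$.
\end{rem}

\section{Sparsity Equivalence of $\alpha$-Molecules}\label{sec:sparse}

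Two frames are \emph{sparsity equivalent in $\ell^p$} if their cross-Gramian is bounded on $\ell^p$, see \cite{GK,FS}. For this, the parameters must not cluster.

\begin{defi}
A parametrization is \emph{separated} if $s_\lambda\ge1$ for all $\lambda$ and if, uniformly in $\nu\in\mathbb P_d$ with $s_\nu\ge1$, only a bounded number of indices satisfy
\[
s_\nu\le s_\lambda<2s_\nu,\qquad \theta(e_\lambda,e_\nu)\le s_\nu^{\alpha-1},\qquad x_\lambda\in x_\nu+T_\nu .
\]
\end{defi}

Such indices have bounded mutual index distance. Hence a parametrization with scales at least $1$ is separated if $\sup_\lambda\sum_{\lambda'}\omega_\alpha(\lambda,\lambda')^{-k}<\infty$ for some $k$. By \cite[Proposition~5.6]{FS}, this holds for all $\alpha$-shearlet parametrizations and $k>d$.

For $0<p\le2$ put $q=p$, and for $2<p\le\infty$ let $q$ be the conjugate exponent. Define
\[
M^*=\frac{n+2\kappa}{q}-\kappa,\qquad N^*=\frac{2\kappa}{q}-\kappa+\frac12,\qquad
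P^*=\begin{cases}\max\{\frac dq,\ d-2+\frac2q\},&\alpha<1,\\[2pt] \frac dq,&\alpha=1.\end{cases}
\]

\begin{theo}\label{thm:lp}
Let $\alpha\in[0,1]$ and $0<p\le\infty$. The cross-Gramian of every two systems of $\alpha$-molecules of order $(L,M,N_1,N_2)$ with separated parametrizations is bounded on $\ell^p$ if and only if
\[
L>\frac dq,\qquad N_1>N^*,\qquad N_1+N_2>P^*,\qquad
\begin{cases}M\ge M^*,&0<\alpha<1,\\[2pt] M>\frac dq-\kappa,&\alpha\in\{0,1\}.\end{cases}
\]
\end{theo}

For comparison, consider shearlet parametrizations and $p\le1$. There \cite[Theorem~3.7]{FS} asks for $L>\frac{2d}p$, $M>\frac{3d}p-d+\kappa$, $N_1>\frac dp+\kappa$ and $N_2>\frac{2d}p+d-2$.

A system is a Bessel sequence exactly when its Gramian is bounded on $\ell^2$, and two Bessel sequences have a bounded cross-Gramian. The case $p=2$ therefore reads as follows.

\begin{cor}
Let $0<\alpha<1$. Every system of $\alpha$-molecules of order $(L,M,N_1,N_2)$ with separated parametrization is a Bessel sequence if and only if $L>\frac d2$, $M\ge\frac{d-1}2$, $N_1>\frac12$ and $N_1+N_2>d-1$.
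\end{cor}

\section{Application to Video Data}\label{sec:video}

The class $\mathcal E^2(\R^3)$ of cartoon-like functions consists of the functions $f_0+f_1\ind_E$. Here $f_0,f_1$ are supported in $[0,1]^3$ with $C^2$-norm at most $1$, and $E\subset[0,1]^3$ is bounded by a closed $C^2$-surface whose principal curvatures obey a fixed bound.

Guo and Labate \cite{GL12} proved that, for their smooth Parseval frame of shearlets, the $N$th largest coefficient of such a function is $O(N^{-1}\log N)$; see \cite[Theorem~4.3]{FS}. By \cite[Proposition~5.9]{FS}, this frame is, after relabelling, a system of $\frac12$-molecules of every order with a shearlet parametrization. In \cite{FS} the resulting approximation rate is transferred to shearlet molecules of order $(7,8,5,8)$.

\begin{cor}
Let $(m_\lambda)$ be a frame of three-dimensional $\frac12$-molecules of order $(3,3,2,1)$ with separated parametrization, and let $(\tilde m_\lambda)$ be a dual frame. For $f\in\mathcal E^2(\R^3)$, let $f_N$ consist of the $N$ terms of $\sum\ang{f,m_\lambda}\tilde m_\lambda$ with the largest coefficients. Then $\|f-f_N\|_2^2\lesssim N^{-1+\delta}$ for every $\delta>0$.
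\end{cor}

\begin{proof}
Let $1<p<2$. Here $\kappa=1$, so $\frac dp<3$, $M^*=\frac4p-1<3$, $N^*=\frac2p-\frac12<2$ and $P^*=1+\frac2p<3$. The shearlet coefficients of $f$ lie in $\ell^p$, and the cross-Gramian maps them to $(\ang{f,m_\lambda})_\lambda$. By Theorem~\ref{thm:lp} this sequence lies in $\ell^p$ too. Since $(\tilde m_\lambda)$ is a Bessel sequence, $\|f-f_N\|_2^2\lesssim N^{1-2/p}$. Now take $p$ close to $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

\subsection{Auxiliary Lemmas}

We first construct the molecules which attain the bound.

\begin{lemm}\label{lem:ext}
For $\lambda\in\mathbb P_d$, $x_0\in\R^d$ and $X>0$ there is $m\in\cM(\lambda)$ such that $\exp(2\pi\ii\ang{x_0,\xi})\hat m(\xi)$ is nonnegative everywhere and $\gtrsim V_\lambda(\xi,x_\lambda-x_0)$ for $|\xi|\le X$. The constant does not depend on $\lambda$, $x_0$ or $X$.
\end{lemm}

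\begin{proof}
Put $s=s_\lambda$, $y=x_\lambda-x_0$, $r=1+|B_\lambda y|$ and
\[
\phi_0=\frac{\sigma_0^M}{r^L},\qquad
\phi_1=\frac{|\epsilon\zeta|^M}{\ang{\epsilon\zeta}^M}\,\frac{|\zeta|^L}{\ang{r\zeta}^L},\qquad
\phi_2=\frac{|\zeta_d|^M}{\ang{\zeta_d}^M}\,\frac{|\zeta_d|^L}{\ang{r\zeta_d}^L}.
\]
Then $\phi_i\asymp\sigma_i^M(r+r_i)^{-L}$. Where $r_i<\infty$ we have, for $|\gamma|\le L$,
\[
|\partial^\gamma\phi_i|\lesssim r_i^{|\gamma|}\phi_i\lesssim\sigma_i^M(r+r_i)^{|\gamma|-L}\le\sigma_i^Mr^{|\gamma|-L}.
\]
If $M>0$, these derivatives tend to $0$ as $r_i\to\infty$, so $\phi_i\in C^L(\R^d)$, and we put $\tilde v=D(\phi_0+\phi_1+\phi_2)$. If $M=0$, then $\phi_0$ dominates, and we put $\tilde v=D\phi_0$.

Since $\sigma_i\le\sigma$ and $|\partial^\gamma D|\lesssim D$, in both cases $\tilde v\asymp v_s(\cdot,r)$ and $|\partial^\gamma\tilde v|\lesssim r^{|\gamma|-L}w_s$. Fix a nonnegative $\chi\in C_c^\infty$ equal to $1$ on $\B$, and take $X'\ge1$ large. By the Leibniz rule,
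\[
\hat g(\zeta)=c\,\tilde v(\zeta)\,\chi(\zeta/X')\exp(2\pi\ii\ang{B_\lambda y,\zeta})
\]
defines an admissible generator for a fixed small $c>0$. The associated molecule has the stated properties.
\end{proof}

Next we split an arbitrary generator into smooth pieces, which correspond to the spatial scales $2^k$. Their size is described by
\begin{equation}\label{eq:u}
u_s(\zeta,r)=r^{-L}D(\zeta)\sum_{i=0}^2\sigma_i^M\,\ind_{\{r\ge r_i\}} .
\end{equation}
Summing the geometric series over $2^k\le Y$ and over $2^k>Y$ separately gives, for $Y\ge0$ and $J>L$,
\begin{equation}\label{eq:usum}
\sum_{k\ge0}(1+2^{-k}Y)^{-J}u_s(\zeta,2^k)\lesssim v_s(\zeta,1+Y).
\end{equation}

\begin{lemm}\label{lem:decomp}
Let $F\in C^L(\R^d)$ satisfy $|\partial^\gamma F|\le w_s$ for $|\gamma|\le L$. Then $F=\sum_{k\ge0}F_k$ pointwise, where $F_k\in C^\infty$ and $|\partial^\gamma F_k|\le C_\gamma2^{k|\gamma|}u_s(\cdot,2^k)$ for all multi-indices $\gamma$.
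\end{lemm}

\begin{proof}
Let $\sigma^{(k)}(\zeta)$ be the minimum of $\sigma$ on $\zeta+2^{-k}\B$. Test it at $0$ if $|\zeta|\le2^{-k}$, at $(\zeta',0)$ if $|\zeta_d|\le2^{-k}<|\zeta|$, and at $\zeta$ otherwise. This shows
\begin{equation}\label{eq:sigk}
2^{-kL}\sigma^{(k)}(\zeta)^MD(\zeta)\lesssim u_s(\zeta,2^k).
\end{equation}

Take $\varphi\in C_c^\infty([-1,1]^d)$ whose integer translates sum to $1$. For a cube $Q=2^{-k}(z+[-2,2]^d)$ of generation $k$, where $z\in\Z^d$, put $\varphi_Q=\varphi(2^k\cdot-z)$. Let $\eta_Q$ minimize $\sigma$ on $Q$, and let $\Pi_Q$ be the Taylor polynomial of $F$ at $\eta_Q$ of degree $L-1$. The sums $S_k=\sum_Q\varphi_Q\Pi_Q$ over generation $k$ converge pointwise to $F$. Put $F_0=S_0$ and, for $k\ge1$,
\[
F_k=S_k-S_{k-1}=\sum_{Q,Q'}\varphi_Q\varphi_{Q'}(\Pi_Q-\Pi_{Q'}),
\]
where $Q$ has generation $k$ and $Q'$ has generation $k-1$.

Let $\zeta\in\supp\varphi_Q\cap\supp\varphi_{Q'}$. Both cubes contain $\zeta+2^{-k}\B$, so $\sigma\le\sigma^{(k)}(\zeta)$ at $\eta_Q$ and at $\eta_{Q'}$. The sublevel sets of $\sigma$ are convex, so this bound holds on the whole segment between these points. On this segment also $D\asymp D(\zeta)$. Taylor's formula yields, for $|\gamma|<L$,
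\[
|\partial^\gamma(\Pi_Q-\Pi_{Q'})(\eta_Q)|=|\partial^\gamma(F-\Pi_{Q'})(\eta_Q)|\lesssim2^{-k(L-|\gamma|)}\sigma^{(k)}(\zeta)^MD(\zeta).
\]
Expanding the polynomial $\Pi_Q-\Pi_{Q'}$ at $\eta_Q$ gives the same bound at $\zeta$, for all $\gamma$. The Leibniz rule and \eqref{eq:sigk} prove the claim for $k\ge1$. For $k=0$, all derivatives of $\Pi_Q$ at $\zeta\in\supp\varphi_Q$ are $\lesssim w_s(\eta_Q)\lesssim\sigma^{(0)}(\zeta)^MD(\zeta)$.
\end{proof}

\subsection{Cancellation Estimate}

For a symmetric convex body $E$, let $\|\cdot\|_E$ be the norm with unit ball $E$. Let $B,B'$ be invertible matrices. The singular value decomposition of $B'B^{-1}$ provides a basis $f_1,\dots,f_d$ such that the $Bf_i$ are orthonormal and the $B'f_i$ are orthogonal, with lengths $c_1\le\dots\le c_d$. For $x=\sum x_if_i$ and $E=rB^{-1}\B+r'B'^{-1}\B$ we then have
\begin{equation}\label{eq:norm}
\|x\|_E\asymp\max_i\frac{|x_i|}{r+r'/c_i}.
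\end{equation}

\begin{lemm}\label{lem:canc}
Let $H(\xi)=F(B^{-T}\xi)F'(B'^{-T}\xi)$ with smooth functions $F,F'$. Suppose that, for some $U\in L^1$ and all $\gamma,\gamma'$,
\[
|(\partial^\gamma F)(B^{-T}\xi)\,(\partial^{\gamma'}F')(B'^{-T}\xi)|\le C_{\gamma,\gamma'}\,r^{|\gamma|}r'^{|\gamma'|}U(\xi).
\]
Then for each $J\in\N$ there are functions $H_0,\dots,H_d$ with $|H_i|\lesssim U$ such that
\[
(1+\|x\|_E)^J|\hat H(x)|\lesssim\sum_{i=0}^d|\hat H_i(x)|\lesssim\|U\|_1\qquad\text{for all }x\in\R^d.
\]
\end{lemm}

\begin{proof}
The dual basis $(f_i^*)$ satisfies $|B^{-T}f_i^*|=1$ and $|B'^{-T}f_i^*|=1/c_i$. Put $H_0=H$ and $H_i=(r+r'/c_i)^{-J}\ang{f_i^*,\nabla}^JH$. The Leibniz rule gives $|H_i|\lesssim U$. Integration by parts gives $|\hat H_i(x)|=\big(2\pi|x_i|/(r+r'/c_i)\big)^J|\hat H(x)|$. Now use \eqref{eq:norm}.
\end{proof}

\subsection{Conclusion of the Proof}

Let $x=x_\lambda-x_\mu=y+z$. Apply Lemma~\ref{lem:ext} to both classes with $x_0=x_\lambda-y=x_\mu+z$. Then $\hat m\overline{\hat m'}$ is nonnegative, and it is $\gtrsim V_\lambda(\xi,y)V'_\mu(\xi,z)$ for $|\xi|\le X$. Letting $X\to\infty$ proves the lower bound.

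For the upper bound, take the basis $(f_i)$ belonging to $B=B_\lambda$ and $B'=B_\mu$, and put
\begin{equation}\label{eq:split}
z_j=\sum_{i\le j}x_if_i,\qquad y_j=x-z_j,\qquad j=0,\dots,d.
\end{equation}
We may assume that the integrals for these splittings are finite. Since $v_s(\cdot,1)\le r^Lv_s(\cdot,r)$, the function $V_\lambda(\cdot,0)V'_\mu(\cdot,0)$ is then integrable.

Decompose the Fourier transforms of both generators by Lemma~\ref{lem:decomp}. The product of the pieces $k$ and $l$ is dominated by
\[
U_{kl}(\xi)=s_\lambda^{-\kappa}s_\mu^{-\kappa'}u_{s_\lambda}(B_\lambda^{-T}\xi,2^k)\,u'_{s_\mu}(B_\mu^{-T}\xi,2^l).
\]
By \eqref{eq:usum} with $Y=0$, the sum of the $U_{kl}$ is integrable, so we may integrate term by term. Fix an integer $J>\max\{L,L'\}$. Lemma~\ref{lem:canc} gives
\[
|\ang{m,m'}|\lesssim\sum_{k,l\ge0}(1+\|x\|_{E_{kl}})^{-2J}\int U_{kl},\qquad E_{kl}=2^kT_\lambda+2^lT_\mu .
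\]
If $j$ is the number of indices $i$ with $c_i\le2^{l-k}$, then \eqref{eq:norm} shows $\|x\|_{E_{kl}}\asymp2^{-k}|B_\lambda y_j|+2^{-l}|B_\mu z_j|$. Consequently
\[
|\ang{m,m'}|\lesssim\sum_{j=0}^d\ \sum_{k,l\ge0}(1+2^{-k}|B_\lambda y_j|)^{-J}(1+2^{-l}|B_\mu z_j|)^{-J}\int U_{kl}.
\]
The sums over $k$ and $l$ now separate. By \eqref{eq:usum}, the right side is $\lesssim\sum_j\int V_\lambda(\xi,y_j)V'_\mu(\xi,z_j)\,d\xi$. \qed

\section{Proof of Theorem~\ref{thm:index}}\label{sec:pfindex}

If the scales are bounded below, replacing $s_\lambda$ by $\max\{1,s_\lambda\}$ changes only constants. So \eqref{eq:AO} holds for all systems exactly when
\begin{equation}\label{eq:Kom}
K(\lambda,\mu)\lesssim\omega_\alpha(\lambda,\mu)^{-N}\qquad\text{whenever }1\le s:=s_\lambda\le t:=s_\mu .
\end{equation}
Here $N>0$ is arbitrary. We put $\Gamma=t/s$ and $a=1+s^{1-\alpha}\theta$.

\subsection{Integral Estimates}

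Let $L\ge2N$ and $x=x_\lambda-x_\mu=y+z$. Put $R=1+|B_\lambda y|$ and $R'=1+|B_\mu z|$. Then $s^\alpha|x|\le R+R'$ and $s|\ang{e_\lambda,x}|\le R+aR'$, whence $\omega_\alpha\lesssim\Gamma a^2R^2R'^2$. Since $v_s(\cdot,r)\lesssim r^{-L}w_s$, Theorem~\ref{thm:main} shows that \eqref{eq:Kom} follows from
\begin{equation}\label{eq:I}
(st)^{-\kappa}\int w_s(B_\lambda^{-T}\xi)\,w_t(B_\mu^{-T}\xi)\,d\xi\lesssim\Gamma^{-N}a^{-2N}.
\end{equation}

The ball $|\xi|\le1$ contributes $\lesssim(st)^{-\kappa-M}$, which is acceptable if $M+\kappa\ge N$. For $|\xi|>1$ put $h_\lambda=s^{-\alpha}\dist(\xi,\R e_\lambda)$ and $h_\mu=s^{-\alpha}\dist(\xi,\R e_\mu)$. Choose dyadic $\rho,h$ with $\rho\le|\xi|/s<2\rho$ and $h\le\min\{h_\lambda,h_\mu\}<2h$. The set of $\xi$ with given $\rho,h$ has measure $\lesssim s^{2\kappa}\rho h^n$. On it,
\begin{align*}
w_s&\asymp\min\{1,\rho\}^M(1+\rho+h_\lambda)^{-N_1}(1+h_\lambda)^{-N_2},\\
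w_t&\asymp\min\{1,\rho/\Gamma\}^M(1+\rho/\Gamma+h_\mu\Gamma^{-\alpha})^{-N_1}(1+h_\mu\Gamma^{-\alpha})^{-N_2}.
\end{align*}

Let $b\ge1$ be the least dyadic number with $\max\{h_\lambda,h_\mu\}<2\rho b$. Then $h\le\rho b$, and the triangle inequality for angles gives $a\lesssim b$. Put
\begin{align*}
Z&=\Gamma^{-\kappa}\rho\,h^n\min\{1,\rho\}^M\min\{1,\rho/\Gamma\}^M,\\
W_1&=(1+\rho+h)^{-N_1}(1+h)^{-N_2},\qquad W_2=(1+\rho/\Gamma+h\Gamma^{-\alpha})^{-N_1}(1+h\Gamma^{-\alpha})^{-N_2}.
\end{align*}
Up to constants, the part with given $\rho,h,b$ contributes at most
\[
\begin{array}{ll}
I_0=ZW_1W_2&\text{if }b=1,\\[2pt]
I_1=ZW_1(1+\rho b\Gamma^{-\alpha})^{-P}\quad&\text{if }b>1\text{ and }h_\lambda\le h_\mu,\\[2pt]
I_2=ZW_2(1+\rho b)^{-P}&\text{if }b>1\text{ and }h_\mu<h_\lambda .
\end{array}
\]
For $\alpha=1$ only $I_0$ occurs. Summing over dyadic $b\gtrsim a$, we see that \eqref{eq:I} follows from $M+\kappa\ge N$ and
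\begin{equation}\label{eq:Ij}
\sum_{\rho,\,h\le\rho b}I_j\lesssim\Gamma^{-N}b^{-2N},\qquad j=0,1,2 .
\end{equation}

In logarithmic coordinates, $\log_2(I_j\Gamma^Nb^{2N})$ is piecewise linear up to a bounded error. We sum it with the following lemma.

\begin{lemm}\label{lem:cone}
Let $\Phi$ be linear on a cone $\mathcal C\subset\R^2\times\R^2$ with finitely many generators $g_i$, and let $\Phi(g_i)\le0$. Suppose that the generators with $\Phi(g_i)=0$ have linearly independent projections onto the first factor. Then the sum of $2^{\Phi(x,y)}$ over $\{y\in\Z^2:(x,y)\in\mathcal C\}$ is bounded uniformly in $x$.
\end{lemm}

\begin{proof}
The generators with $\Phi(g_i)=0$ lie in the graph of a linear map $S\colon\R^2\to\R^2$. Write $(x,y)=\sum t_ig_i$ with $t_i\ge0$. Then $|y-Sx|\lesssim\sum_{\Phi(g_i)<0}t_i\lesssim-\Phi(x,y)$.
\end{proof}

The first factor is $(\log_2\Gamma,\log_2b)$ and the second is $(\log_2\rho,\log_2h)$. To obtain cones of linearity, first cut the region $\Gamma,b\ge1$ along
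\[
\rho b=1,\qquad \rho b=\Gamma^\alpha,\qquad \rho=1,\qquad \rho=\Gamma .
\]
The resulting rays in $(\Gamma,b,\rho)$ are those with $b=1$ and $\rho\in\{1,\Gamma^\alpha,\Gamma\}$, those with $\Gamma=1$ and $\rho\in\{1/b,1\}$, the ray $b=\Gamma^\alpha$, $\rho=1$, and the two halves of the $\rho$-axis. Then cut each piece at the values of $h$ below $\rho b$ where the formula changes. These are $1$ and $\max\{1,\rho\}$ for $W_1$, and $\Gamma^\alpha$ and $\Gamma^\alpha\max\{1,\rho/\Gamma\}$ for $W_2$. For each $I_j$ these graphs do not cross over a piece. Hence the generators are the lifts of the above rays to these graphs and to $h=\rho b$, together with the direction $h\to0$.

On the generators with $\Gamma=b=1$, the functions $I_j$ are at most $h^n$ as $h\to0$, at most $\rho^{d}$ as $\rho=h\to0$, and at most $\rho^{1-2N_1}$ or $\rho^{d-2P}$ as $\rho\to\infty$. So $\Phi<0$ there if
\begin{equation}\label{eq:conv}
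N_1>\tfrac12,\qquad P>\tfrac d2 .
\end{equation}
The following table lists the condition $\Phi\le0$ on the other generators, except for three treated below. In each row, the left side is minus the exponent of $I_j$, and the right side is minus the exponent of $\Gamma^{-N}b^{-2N}$.
\[
\begin{array}{c|c|c|c|l}
\text{row}&\text{ray}&(\rho,h)&j&\text{condition}\\\hline
1&\Gamma=1&(1/b,1)&1,2&2M+1\ge2N\\
2&\Gamma=1&(1,1)&1,2&P\ge2N\\
3&\Gamma=1&(1,b)&1,2&2P-n\ge2N\\
4&b=\Gamma^\alpha&(1,1)&1&M+\kappa\ge(1+2\alpha)N\\
5&b=\Gamma^\alpha&(1,\Gamma^\alpha)&1,2&M+\kappa+\alpha(P-n)\ge(1+2\alpha)N\\
6&b=1&(1,1)&0,1,2&M+\kappa\ge N\\
7&b=1&(\Gamma^\alpha,\Gamma^\alpha)&0,1,2&(1-\alpha)(M+\kappa)+\alpha(P+\kappa-d)\ge N\\
8&b=1&(\Gamma,\Gamma)&0,1,2&P-\kappa+(1-\alpha)(P-n)\ge N\\
9&b=1&(\Gamma,1)&0&N_1+\kappa-1\ge N\\
10&b=1&(\Gamma,\Gamma^\alpha)&0&N_1+\alpha N_2-\kappa\ge N
\end{array}
\]
The three remaining generators have $b=1$. They are $(\Gamma^\alpha,1)$ and $(\Gamma,1)$ for $I_1$, and $(\Gamma,\Gamma^\alpha)$ for $I_2$. The corresponding left sides, to be compared with $N$, are
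\begin{equation}\label{eq:extra}
(1-\alpha)(M+\kappa)+\alpha(N_1+\kappa-1),\qquad N_1+\kappa-1+(1-\alpha)P,\qquad P-\kappa .
\end{equation}
These are controlled by rows 6, 9 and 10.

\subsection{The Optimal Exponent}

\begin{prop}\label{prop:allN}
Let $N>0$, and disregard rows 1--5 if $\alpha=1$. If \eqref{eq:Kom} holds, then $L\ge2N$, \eqref{eq:conv} holds, and all rows of the table hold. Conversely, if $L\ge2N$, \eqref{eq:conv} holds, and all rows hold strictly, then \eqref{eq:Kom} holds.
\end{prop}

\begin{proof}
The converse follows from Lemma~\ref{lem:cone}, since $\Phi<0$ on all generators. For necessity we use the lower bound of Theorem~\ref{thm:main}.

First let $s=t=1$ and $e_\lambda=e_\mu$. Then $K(\lambda,\mu)\gtrsim(1+|x|)^{-L}\int D^2$ and $\omega_\alpha\asymp(1+|x|)^2$. This forces $L\ge2N$ and $\int D^2<\infty$, and the latter implies \eqref{eq:conv}.

Now let $x_\lambda=x_\mu$, so that $\omega_\alpha\asymp\Gamma a^2$. By \eqref{eq:v}, $v_s(\zeta,1)\asymp w_s(\zeta)$ in each of three cases:
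\[
|\xi|\lesssim1;\qquad |\zeta_d|\gtrsim1;\qquad |\zeta'|\gtrsim1\ \text{ and }\ \epsilon|\zeta'|\gtrsim|\zeta_d| .
\]
For rows 1--5 take $e_\lambda\perp e_\mu$ and $s^{1-\alpha}=b$. For rows 6--10 take $e_\lambda=e_\mu$ and $s=1$. Always take $t=\Gamma s$. Then $a\asymp b$.

In rows 1, 3 and 5--8, integrate over the $\xi$ with $\rho s\le|\xi|\le2\rho s$ which make an angle of at least $\frac\pi8$ with both axes. In rows 2, 4, 9 and 10, integrate over the $\xi$ with $\rho s\le\ang{\xi,e_\lambda}\le2\rho s$ and $h_\lambda\le h$. Each of these sets has measure $\asymp s^{2\kappa}\rho h^n$, and on it one of the three cases applies to each molecule. Hence $K(\lambda,\mu)$ is at least a constant times the value of $I_j$ on the ray in question, and the row must hold.
\end{proof}

\subsection{The Endpoints}

Let $N>\frac d2$, so that $N>\kappa$. Rows 9 and 10 together are the inequality in (ii). Condition (iii) consists of rows 2 and 4 if $\alpha<1$, and of row 6 if $\alpha=1$. If $\alpha>0$ and $N_2=n$, the set used for row 10 gives $K\gtrsim t^{1-\kappa-N_1}\log t$, so the inequality in (ii) must be strict. This proves necessity.

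Conversely, assume (i)--(iii). Then $N_1>1$. Also $P>d$, by row 2 if $\alpha<1$ and by row 10 if $\alpha=1$. In particular \eqref{eq:conv} holds.

\paragraph*{\underline{$\alpha<1$:}}
Rows 3 and 8 are strict, since $P>n$ and $P-\kappa\ge2N-\kappa>N$. If $\alpha=0$, rows 1 and 4--7 all say $M\ge N-\frac12$, and they are strict by assumption. If $\alpha>0$, row 4 reads $M\ge N-\frac12+\alpha(2N-\frac n2)$, so rows 1, 5 and 6 are strict. In this case the left side of row 7 is at least
\[
(1-\alpha)(1+2\alpha)N+\alpha(2N+\kappa-d)=N+\alpha\big(N-\kappa+(1-\alpha)(2N-n)\big)>N .
\]
For every $\alpha<1$, the three numbers in \eqref{eq:extra} exceed $N$ as well.

Thus, for $I_1$ and $I_2$, equality is possible only in rows 2 and 4. Their rays project to the independent vectors $(0,1)$ and $(1,\alpha)$. For $I_0$, equality is possible only in rows 9 and 10. If $\alpha=0$ these are the same ray. If $\alpha>0$, equality in both would force $N_2=n$, which (ii) excludes. Lemma~\ref{lem:cone} gives \eqref{eq:Ij}.

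\paragraph*{\underline{$\alpha=1$:}}
Only $I_0$ occurs, and rows 7, 8 and 10 describe the same ray. If $M>N-\frac d2$, the previous argument applies.

For $M=N-\frac d2$ we use the additional vanishing moments. Here $\omega_1\lesssim\Gamma R^2(1+R'/\Gamma)^2$. For $i=1,2$ we have $(1+R'/\Gamma)/(R'+r_i)\le\min\{1,|\zeta|\}+\Gamma^{-1}$. Since $L\ge2N\ge1$, it follows that
\[
(1+R'/\Gamma)^{2N}v_t(\zeta,R')\lesssim\Gamma^{-M}+\min\{1,|\zeta|\}^{M+1}D(\zeta).
\]
So it suffices to prove \eqref{eq:I} with the right side of this inequality in place of $w_t$. The first term contributes $\lesssim\Gamma^{-\kappa-M}\int D\lesssim\Gamma^{-N}$, because $N_1>1$ and $P>d$. The second leads to $I_0$ with the factor $\min\{1,\rho/\Gamma\}^{M+1}$. For it row 6 is strict, and the previous argument applies again. \qed

\section{Proof of Theorem~\ref{thm:lp}}\label{sec:pflp}

The adjoint of a cross-Gramian is again a cross-Gramian. By duality we may therefore assume $p=q\le2$.

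\subsection{Decomposition into Blocks}

We use the usual band-limited curvelet-type frame, cf.\ \cite{Sm,CDo,GKKS}. Let $\tau=(i,e)$, where $i\in\N_0$ and $e$ runs through a maximal $c2^{i(\alpha-1)}$-separated subset of the sphere; for $i=0$ take a single $e$. Let $B_\tau$ be the matrix for scale $2^i$ and direction $e$. Products of radial and angular partitions of unity give boundedly overlapping functions $\chi_\tau\ge0$ with $\sum\chi_\tau^2=1$. They are supported in $2^{i-1}\le|\xi|\le2^{i+1}$, or in $|\xi|\le2$ if $i=0$. The functions $\chi_\tau(B_\tau^T\cdot)$ are supported in $[-2,2]^d$ and uniformly bounded in every $C^k$.

For $\nu=(\tau,k)$ with $k\in\Z^d$, put $s_\nu=2^i$, $e_\nu=e$, $x_\nu=\frac14B_\tau^{-1}k$ and
\[
\hat\psi_\nu(\xi)=2^{-d}2^{-i\kappa}\chi_\tau(\xi)\exp(-2\pi\ii\ang{x_\nu,\xi}).
\]
By Fourier series, $(\psi_\nu)$ is a Parseval frame, so $\ang{m_\lambda,m'_\mu}=\sum_\nu\ang{m_\lambda,\psi_\nu}\ang{\psi_\nu,m'_\mu}$. For sufficiency it is thus enough to show that, for each system $(m_\lambda)$, the matrix $G=(\ang{m_\lambda,\psi_\nu})$ and its transpose are bounded on $\ell^q$.

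Decompose each generator by Lemma~\ref{lem:decomp}, and write $r\ge1$ for the dyadic spatial scale. Multiply further by a dyadic partition of unity in $\zeta'$, whose members are supported where $\ang{\zeta'}\asymp h$, $h\ge1$. This gives $m_\lambda=\sum_{r,h}m_{\lambda,r,h}$. Let $G_{r,h,j,i}$ be the matrix of the $\ang{m_{\lambda,r,h},\psi_\nu}$ with $2^j\le s_\lambda<2^{j+1}$ and $s_\nu=2^i$. For a fixed block put
\[
s=2^j,\quad \epsilon=s^{\alpha-1},\quad \rho=2^{i-j},\quad \orho=\max\{1,\rho\},\quad \urho=\min\{1,\rho\}.
\]

Let $\Omega_\lambda$ be the set of $\xi$ with $\ang{\zeta'}\asymp h$ and $2^{i-2}\le|\xi|\le2^{i+2}$, where $\zeta=B_\lambda^{-T}\xi$; the lower bound on $|\xi|$ is dropped if $i=0$. Then
\begin{equation}\label{eq:Om}
|\Omega_\lambda|\lesssim s^{2\kappa}\rho\min\{h,\rho/\epsilon\}^n .
\end{equation}
On $\Omega_\lambda$ we have $\ang\zeta\asymp\rho+h$, $|\zeta_d|\lesssim\rho$ and $\epsilon|\zeta|\lesssim\rho$. Also $s^{-1}\le\min\{\rho,\epsilon\}$. By \eqref{eq:u}, the $\gamma$th derivative of the Fourier transform of the generator of $m_{\lambda,r,h}$ is therefore $\lesssim r^{|\gamma|}\cA$ there, where
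\begin{equation}\label{eq:A}
\cA=r^{-L}(\rho+h)^{-N_1}h^{-N_2}\cdot
\begin{cases}1,&\rho\ge1,\\ \min\{\rho,\epsilon h\}^M+\rho^M\ind_{\{r\rho\gtrsim1\}},&\rho<1.\end{cases}
\end{equation}

\subsection{Estimate of a Block}

\begin{lemm}\label{lem:block}
For $0<q\le2$, the matrix $G_{r,h,j,i}$ and its transpose have norm $\lesssim\cA\Theta$ on $\ell^q$, where
\[
\Theta=r^{d/q}(\rho+h)^{N^*}h^{P^*-N^*}\urho^{-M^*}\min\{1,\rho/\epsilon\}^{n/q}.
\]
\end{lemm}

\begin{proof}
We normalize $\cA=1$. The exponents in $\Theta$ are affine in $1/q$ for $1\le q\le2$. By the Riesz--Thorin theorem it suffices to treat $q\le1$ and $q=2$. Below, $J$ is a sufficiently large integer.

\paragraph*{\underline{Counting:}}
Divide the indices $\lambda$ into classes, using a boundedly overlapping cover of the sphere by caps of radius $\asymp\epsilon$. Within a class the matrices $B_\lambda B_{\lambda'}^{-1}$ are bounded. By separation and a volume argument, every symmetric convex body $E\supset T_\lambda$ satisfies
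\begin{equation}\label{eq:count}
\sup_x\sum_{\lambda'\text{ in the class of }\lambda}(1+\|x_{\lambda'}-x\|_E)^{-J}\lesssim|E|/|T_\lambda|\qquad(J>d).
\end{equation}
The same holds for the indices $\nu$ with fixed $\tau$.

If $\Omega_\lambda$ meets $\supp\chi_\tau$, then $\theta=\theta(e_\lambda,e_\nu)\lesssim\epsilon(h+\rho^\alpha)/\rho$; this is trivial for $i=0$. So a given $\tau$ interacts with $\lesssim\mathcal N$ classes, where
\[
\mathcal N=\min\{1+h/\rho,\,1/\epsilon\}^n\lesssim(1+h/\rho)^n\min\{1,\rho/\epsilon\}^n .
\]
A given $\lambda$ interacts with $\lesssim(1+h\rho^{-\alpha})^n$ values of $\tau$.

Let $s_-\le s_+$ be the two scales $s_\lambda,s_\nu$. The plate of scale $s_+$ has diameter $\lesssim s_+^{-\alpha}$, and its width in the direction belonging to the other plate is $\lesssim s_+^{-1}+\theta s_+^{-\alpha}$. Since $\theta s_-s_+^{-\alpha}\lesssim1+h/\orho$, the body $E=rT_\lambda+T_\nu$ satisfies
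\begin{equation}\label{eq:vol}
\frac{|E|}{|T_\lambda|}\lesssim r^d(1+h/\orho)\,\urho^{-2\kappa},\qquad
\frac{|E|}{|T_\nu|}\lesssim r^d(1+h/\orho)\,\orho^{2\kappa}.
\end{equation}

\paragraph*{\underline{$q\le1$, fixed $\nu$:}}
For $q\le1$ we have $P^*=d/q$, and it suffices to bound the $\ell^q$-norms of all rows and columns. Write $G_{\lambda\nu}$ for the entries of the block. By Lemma~\ref{lem:canc},
\[
|G_{\lambda\nu}|\lesssim(\rho s^2)^{-\kappa}|\Omega_\lambda\cap\supp\chi_\tau|\,(1+\|x_\lambda-x_\nu\|_E)^{-J}.
\]
Use $|\supp\chi_\tau|\lesssim(\rho s)^{2\kappa}$, or the geometric mean of this bound and \eqref{eq:Om}. Together with \eqref{eq:count} and \eqref{eq:vol}, this gives
\[
\Big(\sum_\lambda|G_{\lambda\nu}|^q\Big)^{1/q}\lesssim\min\{\rho^\kappa,(\rho h^n)^{1/2}\}\,\big(\mathcal N r^d(1+h/\orho)\,\urho^{-2\kappa}\big)^{1/q}.
\]
For $\rho\le1$, the first term of the minimum gives $(rh)^{d/q}\rho^{-M^*}\min\{1,\rho/\epsilon\}^{n/q}\asymp\Theta$. For $1\le\rho\le h$, it gives $\rho^\kappa(rh/\rho)^{d/q}\le(rh)^{d/q}\asymp\Theta$. For $h\le\rho$, the second term gives $r^{d/q}(\rho/h)^{1/2}h^{d/2}\lesssim\Theta$, because $N^*\ge\frac12$.

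\paragraph*{\underline{$q\le1$, fixed $\lambda$:}}
For each $\tau$, the functions $H_0,\dots,H_d$ of Lemma~\ref{lem:canc} do not depend on $k$. They are bounded by $Cs^{-\kappa}$ and supported in $\Omega_\lambda\cap\supp\chi_\tau$. Parseval's identity for Fourier series and summation over $\tau$ give
\[
\sum_\nu(1+\|x_\lambda-x_\nu\|_E)^{2J}|G_{\lambda\nu}|^2\lesssim s^{-2\kappa}|\Omega_\lambda|\lesssim\rho h^n .
\]
By H\"older's inequality, \eqref{eq:count} and \eqref{eq:vol},
\[
\Big(\sum_\nu|G_{\lambda\nu}|^q\Big)^{1/q}\lesssim(\rho h^n)^{1/2}\big(r^d(1+h\rho^{-\alpha})^n(1+h/\orho)\,\orho^{2\kappa}\big)^{\frac1q-\frac12}.
\]
For $\rho\le1$ this is $\lesssim(rh)^{d/q}\rho^{-2\kappa(1/q-1/2)}=(rh)^{d/q}\rho^{-M^*+n/q}\lesssim\Theta$. For $1\le\rho\le h$, the last bracket is $\lesssim(rh)^d$ and $\rho h^n\le h^d$, so we get $(rh)^{d/q}$. For $h\le\rho$, the bracket is $\lesssim r^dh^{(1-\alpha)n}\rho^{2\kappa}$, so we get $r^{d/q}\rho^{N^*}h^{d/q-N^*}\asymp\Theta$.

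\paragraph*{\underline{$q=2$:}}
Multiply $\hat m_{\lambda,r,h}$ by a smooth cutoff at scale $2^i$ which equals $1$ on the supports of the $\chi_\tau$ of this scale. We choose it so that the resulting functions $\phi_\lambda$ have spectrum in $\Omega_\lambda$. The block does not change, so the square of its norm is at most the Bessel bound of $(\phi_\lambda)$.

For $\lambda,\lambda'$ in one class, apply Lemma~\ref{lem:canc} with $B=B_\lambda$ and $B'=2^iI$, taking the square of the cutoff as the second factor. With $E=rT_\lambda+2^{-i}\B$ we obtain
\[
|\ang{\phi_\lambda,\phi_{\lambda'}}|\lesssim s^{-2\kappa}|\Omega_\lambda|\,(1+\|x_\lambda-x_{\lambda'}\|_E)^{-J}.
\]
By \eqref{eq:Om}, \eqref{eq:count} and Schur's test, the class has Bessel bound
\[
\lesssim\rho\min\{h,\rho/\epsilon\}^n\,(r+1/\rho)(r+\epsilon/\rho)^n\lesssim r^d\,\orho\,h^n .
\]
The spectra of a class lie in the shell of radius $\asymp2^i$ (a ball if $i=0$), within distance $C(h+\rho)s^\alpha$ of the axis of its cap. Each $\xi$ lies in $\lesssim\mathcal N$ of these sets. So the whole family has Bessel bound $\lesssim r^d\orho h^n\mathcal N$.

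Here $M^*=\frac n2$ and $N^*=\frac12$. If $\alpha=1$, then $\mathcal N=1$ and $P^*=\frac d2$, and the bound is $\lesssim\Theta^2$. If $\alpha<1$, then $P^*=n$. For $\rho\le1$ the bound is $\lesssim r^dh^{2n}\rho^{-n}\min\{1,\rho/\epsilon\}^n\asymp\Theta^2$. For $\rho\ge1$ it is $\lesssim r^d(\rho+h)h^n(1+h/\rho)^{n-1}\lesssim\Theta^2$.
\end{proof}

\subsection{Sufficiency}

Assume the conditions of Theorem~\ref{thm:lp}, and let $\delta>0$ be small. For $\rho\ge1$, \eqref{eq:A} gives
\[
\cA\Theta=r^{d/q-L}(\rho+h)^{N^*-N_1}h^{P^*-N^*-N_2}\lesssim(rh\rho)^{-\delta}.
\]
For $\rho<1$ it gives
\[
\cA\Theta\lesssim(rh)^{-2\delta}\rho^{M-M^*}\min\{1,\rho/\epsilon\}^{n/q}\big(\min\{1,\epsilon h/\rho\}^M+\ind_{\{r\rho\gtrsim1\}}\big).
\]
If $\alpha\in\{0,1\}$, this is $\lesssim(rh)^{-\delta}\rho^{M-d/q+\kappa}\le(rh)^{-\delta}\rho^\delta$. If $0<\alpha<1$, then $M\ge M^*>0$. We use $\ind_{\{r\rho\gtrsim1\}}\lesssim(r\rho)^\delta$ and $\min\{1,\epsilon h/\rho\}^M\le h^\delta\min\{1,\epsilon/\rho\}^\delta$, and we note that $\rho/\epsilon=2^{i-\alpha j}$. In all cases,
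\[
\cA\Theta\lesssim(rh)^{-\delta}\big(2^{-\delta|i-j|}+\ind_{\{\alpha>0\}}2^{-\delta|i-\alpha j|}\big).
\]
Every positive power of the bracket is summable in $i$ uniformly in $j$, and in $j$ uniformly in $i$. For fixed $r,h$ we sum the blocks by Schur's test, or by the $q$-triangle inequality if $q\le1$. Summing finally over dyadic $r,h\ge1$ shows that $G$ and its transpose are bounded on $\ell^q$.

\subsection{Necessity}

If a condition fails, we construct pairs of finite systems with uniform molecule and separation constants whose cross-Gramians have arbitrarily large norm. Translating these pairs far apart and taking unions gives two separated systems with an unbounded cross-Gramian.

Fix a nonnegative $\varphi\in C_c^\infty(e_d+\frac12\B)$ equal to $1$ on $e_d+\frac14\B$. Let $\phi_\lambda$ be the function with parameter $\lambda$ whose generator has Fourier transform $\varphi$. These functions form systems of molecules of every order. Let $m_\mu$ be the molecule of Lemma~\ref{lem:ext} with $x_0=x_\mu$ and $X$ large. If $\hat f\ge0$ has compact support, and $|\ang{x_\mu,\xi}|\le\frac16$ on this support, then
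\begin{equation}\label{eq:test}
|\ang{f,m_\mu}|\gtrsim\int\hat f(\xi)\,V_\mu(\xi,0)\,d\xi .
\end{equation}
We also use Blichfeldt's theorem: a symmetric convex body $E$ contains at least $2^{-d}|E|\,|\det B|$ points of the lattice $B^{-1}\Z^d$.

\paragraph*{\underline{The condition on $L$:}}
Let $f=\phi_{(1,e_d,0)}$. For $\mu=(1,e_d,k)$ with $k\in\Z^d$, Lemma~\ref{lem:ext} with $x_0=0$ provides a molecule whose scalar product with $f$ is $\gtrsim(1+|k|)^{-L}$. Hence $Lq>d$.

\paragraph*{\underline{The condition on $M$:}}
Let $f=\phi_\lambda$ with $\lambda=(s,e_d,0)$, and let $t\ge s$ and $\Gamma=t/s$. Consider parameters $\mu$ of scale $t$. Their directions form a $t^{\alpha-1}$-separated set of $\asymp t^{(1-\alpha)n}$ points within angle $\frac1{10}$ of $e_1$. Their positions are the $\gtrsim\Gamma^{2\kappa}$ points of $B_\mu^{-1}\Z^d\cap\frac19T_\lambda$.

If $0<\alpha<1$, take $s=t^\alpha$. On $\supp\hat f$, the normalized frequency of $\mu$ satisfies $|\zeta|\asymp|\zeta'|\asymp1$. So the term $i=1$ in \eqref{eq:v} gives $v_t\gtrsim t^{(\alpha-1)M}=\Gamma^{-M}$. By \eqref{eq:test},
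\[
\sum_\mu|\ang{f,m_\mu}|^q\gtrsim\Gamma^{n+2\kappa-q(\kappa+M)} .
\]
Hence $M\ge M^*$.

If $\alpha\in\{0,1\}$, take $s=1$ and use all dyadic $t\ge1$ up to a large bound. The term $i=0$ gives $v_t\gtrsim t^{-M}$, so the sum is $\gtrsim\sum_tt^{d-q(\kappa+M)}$. Hence $M>\frac dq-\kappa$.

\paragraph*{\underline{$N_1>N^*$ and $P>d/q$:}}
Fix a nonzero, nonnegative $\varphi_0\in C_c^\infty(\frac18\B)$ and the lattice $\mathcal Z=(16\sqrt d)^{-1}\Z^d$. With independent random signs put
\[
\hat m(\xi)=\sum_{z\in\mathcal Z,\ |z|\le2X}\pm D(z)\,\varphi_0(\xi-z).
\]
For every choice of signs, $m\in C\cM((1,e_d,0))$ with a fixed $C$. Test $m$ against $\phi_\nu$, where the scale $t\in[1,X]$ is dyadic, the direction runs through a maximal $t^{\alpha-1}$-separated set containing $e_d$, and $x_\nu$ runs through the $\gtrsim t^{2\kappa}$ points of $B_\nu^{-1}\Z^d\cap\B$.

For $z\in B_\nu^T(e_d+\frac18\B)$, the summand with index $z$ contributes a term of modulus $\gtrsim t^{-\kappa}D(z)$ to $\ang{m,\phi_\nu}$. This ellipsoid contains $\gtrsim t^{2\kappa}$ points of $\mathcal Z$, and $D(z)\gtrsim t^{-P}$ for all of them. If $e_\nu=e_d$, it contains $\gtrsim t$ points on the axis, where $D(z)\asymp t^{-N_1}$. Khintchine's inequality yields
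\[
\mathbb E\sum_\nu|\ang{m,\phi_\nu}|^q\gtrsim\sum_{t}\big(t^{(1-\alpha)n+2\kappa-qP}+t^{2\kappa+q(\frac12-\kappa-N_1)}\big)=\sum_t\big(t^{d-qP}+t^{q(N^*-N_1)}\big).
\]
Letting $X\to\infty$ gives $P>d/q$ and $N_1>N^*$.

\paragraph*{\underline{$P>d-2+2/q$ for $\alpha<1$:}}
Here we test with a sum of plates which share a line segment. Let $s$ be large, $\epsilon=s^{\alpha-1}$, and $H=c/\epsilon$ with a small $c>0$. For $b\in\Z^n$ let $e(b)$ be the unit vector in the direction $(\epsilon b,1)$. Put
\[
\mathcal B=\{b\in\Z^n:b_1=0,\ |b|_\infty\le2H\},\qquad f=\sum_{b\in\mathcal B}\phi_{(s,e(b),0)} .
\]
Then $\#\mathcal B\asymp H^{n-1}$ and $\hat f\ge0$. Since $e(b)\perp e_1$, we have $|\xi_1|\le s^\alpha/2$ on $\supp\hat f$. Consider the parameters
\[
\mu=\Big(s,\ e(b'),\ \frac{k}{6l}\,s^{-\alpha}e_1\Big),\qquad b'\in\Z^n,\quad|b'|_\infty\le H,\quad l:=b'_1\ge1,\quad1\le k\le l .
\]
They are separated, because increasing $k$ by $1$ changes $s\ang{e_\mu,x_\mu}$ by $\asymp1$.

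There are $\asymp l^{n-1}$ elements $b\in\mathcal B$ with $|b-b'|_\infty\le l$. On the spectrum of each corresponding summand of $f$, the normalized frequency of $\mu$ satisfies $|\zeta_d|\asymp1$ and $|\zeta'|\lesssim l$, so $v_s(\zeta,1)\gtrsim l^{-P}$. By \eqref{eq:test}, $|\ang{f,m_\mu}|\gtrsim l^{n-1-P}$. Thus
\[
\frac1{\#\mathcal B}\sum_\mu|\ang{f,m_\mu}|^q\gtrsim\sum_{1\le l\le H}l^{1+q(n-1-P)} .
\]
The left side is at most the $q$th power of the norm of the cross-Gramian. The right side stays bounded as $s\to\infty$ only if $P>n-1+\frac2q=d-2+\frac2q$. \qed

\end{document}
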